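\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Was}{\mathcal{W}}

\begin{document}

\title[A short proof of a rate in the multivariate CLT]{A short proof of the Wasserstein rate in the multivariate central limit theorem under $2+\delta$ moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the normalized sum of $n$ i.i.d.\ centered isotropic random vectors in $\R^d$ with a finite moment of order $2+\delta$, $0<\delta<1$. Gallou\"et, Mijoule and Swan deduced from a regularity theory for the Stein equation that $W$ is within $\mathcal O(n^{-\delta/2})$ of the Gaussian law in $1$-Wasserstein distance, with explicit constants. We give a short proof in which that equation is not solved. A second derivative of the Gaussian smoothing of a test function $h$ is written exactly as a mean increment of $h$, over a step whose length does not depend on $d$. The error in the central limit theorem then becomes an integral of second differences of $h$, which the triangle inequality controls. We obtain the same bound with its two dimension-dependent constants replaced by zero, for H\"older as well as Lipschitz test functions. The summands need not be identically distributed.
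\end{abstract}

\maketitle

\noindent{\small{\bf Keywords.} Berry--Esseen bounds; Wasserstein distance; Gaussian interpolation; square bias.}

\section{Introduction}

\subsection{Stein's method and Gaussian interpolation}

Stein's method compares a random vector $W$ in $\R^d$ with $Z\sim\mathcal N(0,I_d)$ one test function at a time. We use the distances
\[
\Was_\alpha(W,Z)=\sup_{[h]_\alpha\le1}|\E h(W)-\E h(Z)|,
\qquad
[h]_\alpha=\sup_{x\ne y}\frac{|h(x)-h(y)|}{|x-y|^\alpha},
\]
where $0<\alpha\le1$ and $|\cdot|$ is the Euclidean norm. Thus $\Was=\Was_1$ is the $1$-Wasserstein distance. Following Barbour \cite{Bar} and G\"otze \cite{Got}, one usually solves the Stein equation
\begin{equation}\label{eq:stein}
\Delta f(x)-x\cdot\nabla f(x)=h(x)-\E h(Z)
\end{equation}
by the formula
\begin{equation}\label{eq:barbour}
f_h(x)=-\int_0^1\frac{\E h(\sqrt{1-t}\,x+\sqrt t\,Z)-\E h(Z)}{2(1-t)}\,dt,
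\end{equation}
and then studies the smoothness of $f_h$. The second step is the delicate one. For $d\ge2$, the Hessian of $f_h$ can fail to be Lipschitz even when $h$ is \cite{Rai04}.

Formula \eqref{eq:barbour} amounts to integrating along the path $\sqrt{1-t}\,W+\sqrt t\,Z$. It is well known that one can also work on this path directly (see e.g.\ \cite{Rol,Rai18}), and we do so here.

\subsection{Multivariate Berry--Esseen bounds}

Let $X_1,\dots,X_n$ be i.i.d.\ with $\E X_1=0$ and $\E X_1X_1^T=I_d$, and let $W=n^{-1/2}\sum_iX_i$. The main theorem of Gallou\"et, Mijoule and Swan \cite[Theorems 1.1 and 3.1]{GMS} states that, for $0<\delta<\alpha\le1$,
\begin{equation}\label{eq:gms}
\Was_\alpha(W,Z)\le n^{-\delta/2}\Big[\Big(C_1+\frac2{\alpha-\delta}\Big)\E|X_1|^{2+\delta}+\Big(C_2+\frac{2d}{\alpha-\delta}\Big)\E|X_1|^\delta\Big].
\end{equation}
Here $C_1$ and $C_2$ are explicit positive functions of $\alpha$ and $d$, both of order $\sqrt d$ when $\alpha=1$. Their proof first shows that $f_h$ is twice differentiable and solves \eqref{eq:stein} for H\"older $h$. It then finds moduli of continuity for $\nabla^2f_h$ and for $\Delta f_h$, each time by cutting an integral in two, estimating the parts through moments of $|Z|$, and choosing the cut point. A leave-one-out expansion concludes. These regularity estimates remain the tool used for $\delta<1$ in recent work on dependent data \cite{ZX}.

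Two other routes lead to bounds of this kind. The first stays within Stein's method. Fang, Shao and Xu \cite{FSX} use Bismut's formula to show that $\nabla^2f_h$ is log-Lipschitz for Lipschitz $h$. Rai\v c \cite{Rai18} proves
\[
\Was(W,Z)\le\E\Big[|X_1|^2\min\big\{4.5,\ (11.1+0.83\log d)\,|X_1|/\sqrt n\big\}\Big].
\]
This gives the rate $n^{-\delta/2}$ up to and including $\delta=1$, by a longer argument involving derivatives up to order four.

The second route replaces the summands by Gaussian vectors one at a time, as Lindeberg did, and lets the Gaussian vectors already inserted smooth the test function. Chen, Shao and Xu \cite{CSX} obtain the rate $\log n/\sqrt n$ in $\Was$ in this way. Versions for martingales and higher-order Wasserstein distances, with unspecified constants, appear in \cite{FKS,Bon}. For sharp bounds under fourth moments, see \cite{FSWW}.

\subsection{Contribution}

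We prove \eqref{eq:gms} with $C_1=C_2=0$. For Lipschitz test functions the statement is as follows; the general case is Theorem~\ref{thm:general}.

\begin{thm}\label{thm:main}
Let $X_1,\dots,X_n$ be i.i.d.\ centered random vectors in $\R^d$ with covariance $I_d$. If $0<\delta<1$ and $\E|X_1|^{2+\delta}<\infty$, then
\[
\Was\Big(n^{-1/2}\sum_{i=1}^nX_i,\,Z\Big)\le\frac{2}{1-\delta}\cdot\frac{\E|X_1|^{2+\delta}+d\,\E|X_1|^\delta}{n^{\delta/2}}.
\]
\end{thm}

The proof also gives a bound under three moments.

\begin{cor}\label{cor:main}
If moreover $\E|X_1|^3<\infty$, then
\[
\Was\Big(n^{-1/2}\sum_{i=1}^nX_i,\,Z\Big)\le\frac{2d+2\,\E|X_1|^3\log n}{\sqrt n}.
\]
\end{cor}

This improves \cite[Corollary 1.2]{GMS}, but keeps the factor $\log n$ that \cite{Rai18} removes.

The simplification comes from identity \eqref{eq:increment} below, which turns a second derivative of the smoothed test function into a mean increment of $h$. After that, it only remains to group four values of $h$ in pairs. Compared with \cite{GMS}, there is no solution $f_h$ to construct, no integral to cut, no separate estimate for the Laplacian, and no moment of $|Z|$ to compute. Compared with \cite{Rai18}, no derivative of order above two occurs. A replacement proof along the lines of \cite{CSX} needs a smoothing estimate, as we do. To reach \eqref{eq:gms} it must also treat the unsmoothed replacement separately, estimate the error due to the Gaussian summands, and compare their moments with those of $X_1$. None of these three steps arises here.

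Several ingredients are borrowed. The interpolation is classical. The leave-one-out computation in Section~\ref{sec:clt} is a form of the zero-bias identity \cite{GR} and appears in \cite{GMS,Rai18}, which are the works closest to this one. Bounding an increment of the Hessian in two ways is the strategy of \cite{GMS}, familiar from Schauder theory. Working in one direction at a time, to keep $d$ out of the constants, is done in \cite[Section 4.2]{Rai18}. The link between the square-biased Gaussian law and the length of a Gaussian vector in $\R^3$ is also classical (see \cite{PR}), and the distance from a law to its square-biased version is studied in \cite{She}. What we add is the use of this coupling in place of the regularity theory, which we have not seen elsewhere.

The proof of the theorem is contained in Sections~\ref{sec:smooth} and~\ref{sec:clt} and relies on none of the cited results. Section~\ref{sec:stein} recovers the Hessian estimate of \cite{GMS} as a by-product.

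\section{Regularity of the Gaussian smoothing}\label{sec:smooth}

From now on $0<\alpha\le1$ and $[h]_\alpha\le1$. We write $\partial_v^2u=v^T(\nabla^2u)\,v$ for $v\in\R^d$, and
\[
u_t(x)=\E h(x+\sqrt t\,Z).
\]
As $h$ grows at most linearly, we may differentiate the Gaussian kernel under the integral sign. Hence $u$ is smooth on $(0,\infty)\times\R^d$, it satisfies $\partial_tu_t=\frac12\Delta u_t$, and
\begin{equation}\label{eq:kernel}
\begin{aligned}
\nabla u_t(x)&=t^{-1/2}\,\E\big[Z\,h(x+\sqrt t\,Z)\big],\\
\nabla^2u_t(x)&=t^{-1}\,\E\big[(ZZ^T-I_d)\,h(x+\sqrt t\,Z)\big].
\end{aligned}
\end{equation}
The weights $Z$ and $ZZ^T-I_d$ are centered, so $h(x)$ may be subtracted from $h(x+\sqrt t\,Z)$. Thus, uniformly in $x$,
\begin{equation}\label{eq:crude}
\nabla u_t(x)=\mathcal O(t^{(\alpha-1)/2}),\qquad\nabla^2u_t(x)=\mathcal O(t^{\alpha/2-1}).
\end{equation}
We use \eqref{eq:crude} only for integrability and for differentiation under integrals.

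The idea behind the next proposition is that the weight $Z_1^2-1$ in \eqref{eq:kernel} produces the difference of two probability laws, and these laws can be coupled at mean distance less than one.

\begin{prop}\label{prop:key}
For all $t>0$ and $x,y,v\in\R^d$,
\[
|\partial_v^2u_t(x)-\partial_v^2u_t(y)|\le\frac{2|v|^2}{t}\,\min\big(|x-y|,\sqrt t\,\big)^\alpha.
\]
\end{prop}

\begin{proof}
By homogeneity and rotation invariance, we may take $v$ to be the first basis vector. Let $N,N'$ be independent standard normal variables, independent of $Z$, and set
\[
Z_1^*=\operatorname{sign}(Z_1)\sqrt{Z_1^2+N^2+N'^2},\qquad Z^*=(Z_1^*,Z_2,\dots,Z_d).
\]
By polar coordinates in $\R^3$ and symmetry, $Z_1^*$ has density $z^2e^{-z^2/2}/\sqrt{2\pi}$. Therefore $\E F(Z^*)=\E[Z_1^2F(Z)]$ for continuous $F$ of polynomial growth, and \eqref{eq:kernel} gives
\begin{equation}\label{eq:increment}
t\,\partial_v^2u_t(x)=\E\big[h(x+\sqrt t\,Z^*)-h(x+\sqrt t\,Z)\big].
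\end{equation}
Since $Z_1^*$ has the sign of $Z_1$ and a larger modulus,
\[
\E|Z^*-Z|=\E|Z_1^*|-\E|Z_1|=\E|Z_1|^3-\E|Z_1|=\sqrt{2/\pi}<1.
\]
By \eqref{eq:increment}, the quantity $t\,(\partial_v^2u_t(x)-\partial_v^2u_t(y))$ equals
\[
\E\big[h(x+\sqrt t\,Z^*)-h(x+\sqrt t\,Z)-h(y+\sqrt t\,Z^*)+h(y+\sqrt t\,Z)\big].
\]
Pairing the first term with the third, and the second with the fourth, bounds its modulus by $2|x-y|^\alpha$. Pairing the first two and the last two bounds it by $2t^{\alpha/2}\,\E|Z^*-Z|^\alpha$, which is at most $2t^{\alpha/2}$ by Jensen's inequality.
\end{proof}

\section{Berry--Esseen bounds in Wasserstein distance}\label{sec:clt}

We now prove the theorem in its general form.

\begin{thm}\label{thm:general}
Let $0<\delta<\alpha\le1$. Let $Y_1,\dots,Y_n$ be independent centered random vectors in $\R^d$ with $\sum_i\E Y_iY_i^T=I_d$, and let $W=\sum_iY_i$. Then
\[
\Was_\alpha(W,Z)\le\frac2{\alpha-\delta}\sum_{i=1}^n\Big(\E|Y_i|^{2+\delta}+\E|Y_i|^2\,\E|Y_i|^\delta\Big).
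\]
\end{thm}

For $Y_i=X_i/\sqrt n$, the sum on the right is $n^{-\delta/2}(\E|X_1|^{2+\delta}+d\,\E|X_1|^\delta)$. This is \eqref{eq:gms} with $C_1=C_2=0$, and the case $\alpha=1$ is Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Take $Z$ independent of $W$, write $s=\sqrt{1-t}$, and let
\[
\psi(t)=\E h(sW+\sqrt t\,Z)=\E u_t(sW),\qquad0\le t\le1.
\]
By dominated convergence $\psi$ is continuous, and it goes from $\psi(0)=\E h(W)$ to $\psi(1)=\E h(Z)$. For $0<t<1$, the heat equation and \eqref{eq:crude} give
\[
2\psi'(t)=\E\,\Delta u_t(sW)-s^{-1}\,\E\big[W\cdot\nabla u_t(sW)\big].
\]

Put $W_i=W-Y_i$. Let $Y_i'$ be a copy of $Y_i$ and let $U$ be uniform on $[0,1]$, each independent of everything else. The vector $W_i+Y_i'$ has the law of $W$ and is independent of $Y_i$. Since $\sum_i\E Y_iY_i^T=I_d$, it follows that
\[
\E\,\Delta u_t(sW)=\sum_i\E\,\partial_{Y_i}^2u_t(sW_i+sY_i').
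\]
Next, $\E[Y_i\cdot\nabla u_t(sW_i)]=0$, so the fundamental theorem of calculus gives
\begin{align*}
s^{-1}\,\E\big[W\cdot\nabla u_t(sW)\big]
&=s^{-1}\sum_i\E\big[Y_i\cdot\big(\nabla u_t(sW_i+sY_i)-\nabla u_t(sW_i)\big)\big]\\
&=\sum_i\E\,\partial_{Y_i}^2u_t(sW_i+sUY_i).
\end{align*}
The points $sW_i+sY_i'$ and $sW_i+sUY_i$ are at most $|Y_i|+|Y_i'|$ apart. Hence, by Proposition~\ref{prop:key},
\begin{equation}\label{eq:slope}
|\psi'(t)|\le\frac1t\sum_i\E\Big[|Y_i|^2\min\big(|Y_i|+|Y_i'|,\sqrt t\,\big)^\alpha\Big].
\end{equation}
Finally, $\min(a+b,\sqrt t\,)^\alpha\le(a^\delta+b^\delta)\,t^{(\alpha-\delta)/2}$ for $a,b\ge0$. Therefore
\[
|\psi(1)-\psi(0)|\le\sum_i\E\big[|Y_i|^2(|Y_i|^\delta+|Y_i'|^\delta)\big]\int_0^1t^{(\alpha-\delta)/2-1}\,dt.
\]
The integral equals $2/(\alpha-\delta)$. Taking the supremum over $h$ ends the proof.
\end{proof}

Inequality \eqref{eq:slope} also covers the endpoint $\delta=\alpha$. The computation is in Section~\ref{sec:rest}.

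\begin{cor}\label{cor:general}
Let $0<\alpha\le1$, and let $X_1,\dots,X_n$ be i.i.d.\ and centered, with covariance $I_d$ and $\E|X_1|^{2+\alpha}<\infty$. For every $n\ge1$,
\[
\Was_\alpha\Big(n^{-1/2}\sum_{i=1}^nX_i,\,Z\Big)\le\frac2{n^{\alpha/2}}\Big(\frac d\alpha+\E|X_1|^{2+\alpha}\log n\Big).
\]
\end{cor}

Corollary~\ref{cor:main} is the case $\alpha=1$. Jensen's inequality gives $d\le\E|X_1|^{2+\alpha}$, so for $\log n\ge1/\alpha$ the bound is at most $4n^{-\alpha/2}\,\E|X_1|^{2+\alpha}\log n$. This implies \cite[Corollaries 1.2 and 3.3]{GMS}, where the factor in place of $4$ exceeds $2e(1+d)$.

\section{Extension to solutions of Stein's equation}\label{sec:stein}

The regularity of $f_h$ played no part above, but it is useful for dependent summands. It follows by integrating Proposition~\ref{prop:key}. We write $\|\cdot\|_{op}$ for the operator norm and $\log_+=\max(\log,0)$.

\begin{prop}\label{prop:stein}
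Let $[h]_\alpha\le1$. The function $f_h$ in \eqref{eq:barbour} is a $C^2$ solution of \eqref{eq:stein}. For $r=|x-y|>0$ and $0<\beta<\alpha$,
\[
\|\nabla^2f_h(x)-\nabla^2f_h(y)\|_{op}\le\min(r,1)^\alpha\Big(\frac2\alpha+2\log_+\frac1r\Big)\le\frac{2\,r^\beta}{\alpha-\beta}.
\]
\end{prop}

In \cite[Proposition 2.2]{GMS} the first inequality is proved with the constant $C_1$ of \eqref{eq:gms} in place of $2/\alpha$. That constant is
\[
C_1=\frac2{\alpha d}\,\E\big[(|Z|^2+d)|Z|^\alpha\big]\ge\frac2\alpha\,d^{\alpha/2},
\]
so Proposition~\ref{prop:stein} removes the dependence on the dimension.

\section{The remaining proofs}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Apply \eqref{eq:slope} with $Y_i=X_i/\sqrt n$. Keeping the second argument of the minimum gives $|\psi'(t)|\le d\,t^{\alpha/2-1}$. Keeping the first and using H\"older's inequality gives
\[
|\psi'(t)|\le\frac{\E|X_1|^{2+\alpha}+\E|X_1|^2\,\E|X_1|^\alpha}{t\,n^{\alpha/2}}\le\frac{2\,\E|X_1|^{2+\alpha}}{t\,n^{\alpha/2}}.
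\]
Integrate the former bound over $(0,1/n)$ and the latter over $(1/n,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stein}]
With $s=\sqrt{1-t}$, the numerator in \eqref{eq:barbour} is $u_t(sx)-\E h(Z)$. Its modulus is at most $s^\alpha|x|^\alpha+(1-\sqrt t)^\alpha\,\E|Z|^\alpha$, so the integral converges. By \eqref{eq:crude} we may differentiate twice under the integral sign. Thus $f_h$ is $C^2$, with
\[
\nabla f_h(x)=-\int_0^1\frac{\nabla u_t(sx)}{2s}\,dt,\qquad\nabla^2f_h(x)=-\frac12\int_0^1\nabla^2u_t(sx)\,dt.
\]
The heat equation now gives
\[
\Delta f_h(x)-x\cdot\nabla f_h(x)=-\int_0^1\frac{d}{dt}\big[u_t(sx)\big]\,dt=h(x)-\E h(Z).
\]
A symmetric matrix $M$ satisfies $\|M\|_{op}=\sup_{|v|=1}|v^TMv|$. Hence Proposition~\ref{prop:key} yields
\begin{align*}
\|\nabla^2f_h(x)-\nabla^2f_h(y)\|_{op}&\le\int_0^1\min(r,\sqrt t\,)^\alpha\,\frac{dt}t\\
&=\min(r,1)^\alpha\Big(\frac2\alpha+2\log_+\frac1r\Big).
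\end{align*}
The same integral is at most $2r^\beta/(\alpha-\beta)$, because $\min(r,\sqrt t\,)^\alpha\le r^\beta t^{(\alpha-\beta)/2}$.
\end{proof}

\end{document}
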